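\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qedex}{\hfill$\lozenge$}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\con}{Con}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Conley-Morse barcode of flows and maps]
{Conley-Morse persistence barcode of an arbitrary family of flows or maps:\\ existence and stability}
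\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Conley-Morse persistence barcode of Dey, Lipi\'nski and Soriano-Trigueros describes bifurcations of combinatorial dynamical systems.
We construct it for every continuous one-parameter family of flows, semiflows or maps on a compact manifold or polyhedron, with no hypothesis on the dynamics.
The construction rests on a finiteness theorem: for almost every $\delta>0$, the Morse decomposition cut out by $\delta$-pseudo-orbits bifurcates at finitely many parameters, each time by a merge or by a split.
For flows, every bar is carried by a continuum of full orbits of the unperturbed family.
We then prove stability.
When the admissible errors are drawn at random between $\delta$ and $2\delta$, the expected bottleneck distance between the barcodes of any two families at $C^0$ distance $\eps$ is $O(\eps\log(1/\eps))$.
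Without randomization, the barcode is continuous in measure at a generic family of every smoothness class, and genericity cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

Conley's theory~\cite{Conley} summarizes a dynamical system by a Morse decomposition, which is a finite partially ordered collection of invariant sets containing all recurrence, and by the Conley indices of these sets.
The summary survives small changes of a parameter~\cite{Franzosa}.
Over a long range of parameters the Morse sets merge and split, and one would like a finite record of what happens to their indices.

Dey, Lipi\'nski and Soriano-Trigueros~\cite{DLS} produced such a record for combinatorial multivector fields.
They arrange the Conley indices in a \emph{transition diagram} and decompose it into strings, which form the \emph{Conley-Morse persistence barcode}.
A simpler algorithm was later given by Dey, Haas and Lipi\'nski~\cite{DHL}.
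Both papers start from a finite sequence of combinatorial systems.
The authors of~\cite{DLS} name continuous flows as their ultimate goal, and they also ask about maps and about the dependence of the barcode on the choices in its construction.
To our knowledge, no stability theorem in the sense of~\cite{CEH} has been available for this barcode.

The obstacle is that a continuous family does not come with a finite sequence of bifurcations.
A single system may have infinitely many chain components, and bifurcations may occur on a Cantor set of parameters~\cite{PalisTakens}.
We show that this difficulty disappears at almost every positive resolution, for every family.
The barcode is then defined, its bars detect connected sets of true orbits, and it satisfies a nearly Lipschitz stability estimate that is uniform over all families.

Several ingredients have a history.
Pseudo-orbits with a fixed error underlie McGehee's intensity of attraction (see~\cite{MeyerMcGehee}) and the computation of Morse decompositions~\cite{KMV,Arai}.
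Yokoyama~\cite{Yokoyama} studies how the resulting Morse graphs of a single system coarsen as the error grows.
Bifurcations under bounded noise are studied in~\cite{Gayer,LRR}; their codimension-one types are classified in dimensions one and two~\cite{ZH,HY}, and Zmarrou and Homburg~\cite{ZH} observe that a family of one-dimensional random maps typically has finitely many.
Our finiteness theorem concerns Morse decompositions and needs no assumption on dimension, smoothness or genericity.
Its proof uses the stability of merging heights, familiar from hierarchical clustering~\cite{CM}.
Averaging an unstable output over random perturbations is the theme of~\cite{BBW}, and the use of semicontinuity to obtain generic continuity is classical~\cite{Hurley}.
Theorem~\ref{thm:continuum} is in the tradition of global continuation by the Conley index~\cite{Ward,LiWang}; here the Morse sets are allowed to merge and split along the branch.
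Other treatments of continuous families are the continuation sheaves of~\cite{DKV} and the realization of a single saddle-node from index data in~\cite{MP}.
The transition diagram and its decomposition into strings are due to~\cite{DLS}.

Section~\ref{sec:main} presents two examples and the main theorem, and Section~\ref{sec:prelim} collects standard facts.
The finiteness theorem is proved in Section~\ref{sec:resolution} and the barcode is constructed in Section~\ref{sec:barcode}.
Section~\ref{sec:continua} relates bars to orbits, Section~\ref{sec:stability} treats stability, and Section~\ref{sec:discussion} lists what remains open.
An appendix gathers the notation.

\section{Motivation and Main Ideas}\label{sec:main}

\subsection{Two examples}
The parameter ranges over $\Lambda\coloneqq[0,1]$.
The first example shows why a resolution is needed.

\begin{example}\label{ex:cantor}
Let $C\subset\Lambda$ be a Cantor set and consider $\dot x=(x+2)(\dist(\lambda,C)-x^2)$ on $[-2,2]$.
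An attracting and a repelling equilibrium exist over every gap of $C$ and cancel at its ends, so there is no finite transition diagram.
However, only finitely many of these pairs can be told apart when errors of size $\delta$ are allowed.
\qedex
\end{example}

The second example shows that a resolution alone does not give stability.

\begin{example}\label{ex:pitchfork}
For $u,v\colon\Lambda\to[-1,1]$ consider the semiflows on $[-1,1]$ given by
\begin{equation}\label{eq:pitchfork}
\dot x=u(\lambda)x-x^3\quad(x\le0),\qquad \dot x=v(\lambda)x-x^3\quad(x\ge0).
\end{equation}
Put $w(\lambda)\coloneqq\frac14-|\lambda-\frac12|$.
When $u=v=w$, an attractor undergoes a pitchfork bifurcation and later the reverse one.
For $u=w+\eps$ and $v=w$, the left attractor separates first and rejoins last, so one bar of degree $0$ covers $\Lambda$.
For $u=w(\cdot+\eps)$ and $v=w$, it separates first and rejoins first, and that bar is replaced by two overlapping bars.
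As we verify in Section~\ref{subsec:sharp}, this happens at all small resolutions, however small $\eps>0$ is.
\qedex
\end{example}

\subsection{The main theorem}
A \emph{family} is a continuous map $f\colon\Lambda\times X\to X$, and $\|f-f'\|$ is the uniform distance.
Flows and semiflows enter through their time-one maps.
We group two chain recurrent points of $f_\lambda$ together when each can be reached from the other with errors at most $\delta$ in the state and in the parameter.
The groups are the \emph{$\delta$-components}, and they determine a finite Morse decomposition.

\begin{theorem}\label{thm:main}
Let $X$ be a compact metric absolute neighborhood retract, for instance a compact manifold or a finite polyhedron, and let $f$ be any family on $X$.
\begin{enumerate}[label=(\alph*)]
\item For almost every $\delta>0$, the $\delta$-components merge or split at finitely many parameters and continue elsewhere (Theorem~\ref{thm:finite}).
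\item For almost every $\delta$, the family has a finite Conley-Morse persistence barcode $B_\delta(f)$ (Theorem~\ref{thm:barcode}).
\item For semiflows, every bar is carried by a continuum of full orbits that stays in the Morse sets visited by the bar (Theorem~\ref{thm:continuum}).
\item For every $\delta>0$ there is a random barcode $B_\theta(f)$, built from Morse decompositions between the resolutions $\delta$ and $2\delta$, such that for all families $f\ne f'$
\[
\mathbb E\,d_B\big(B_\theta(f),B_\theta(f')\big)\le C\,\|f-f'\|\,\log\Big(2+\frac1{\|f-f'\|}\Big),
\]
with $C$ independent of $f$ and $f'$ (Theorem~\ref{thm:uniform}).
\item In every metrizable Baire space of families, $\delta\mapsto B_\delta(f)$ depends continuously on $f$, in measure, at a residual set of families (Theorem~\ref{thm:generic}).
\end{enumerate}
\end{theorem}

For families with finitely many elementary bifurcations, such as the motivating examples of~\cite{DLS}, the barcode $B_\delta(f)$ converges to the expected one as $\delta\to0$ (Proposition~\ref{prop:limit}).

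Two observations drive the proofs.
First, the smallest error needed to travel between two points is a $1$-Lipschitz function of $\lambda$, however wild the dynamics is.
Finitely many such functions determine the $\delta$-components, and a Lipschitz function takes almost every value finitely often.
Second, a perturbation may turn one merge into a rapid alternation of merges and splits.
If the same merge is repeated, the transition diagram is merely folded, and folding creates only short bars.
Randomization and genericity are two ways of ensuring that it is the same merge.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,d)$ is a compact metric absolute neighborhood retract and $H$ is singular homology over a fixed field $k$.
We use two properties of $X$, see~\cite{Hu}.
Its open subsets have the homotopy type of CW complexes.
Moreover, for each $r>0$, any two sufficiently close maps into $X$ are joined by a homotopy whose tracks have diameter at most $r$.

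\subsection{Trapping regions and the Conley index}
Let $F$ be a continuous self-map of a compact metric space.
A \emph{full orbit} is a sequence $(x_n)_{n\in\mathbb Z}$ with $F(x_n)=x_{n+1}$, and $\inv Y$ is the union of the full orbits contained in $Y$.
Every $\alpha$- or $\omega$-limit set is nonempty, is mapped onto itself, and lies in a single chain component of the chain recurrent set~\cite{Akin}.

If $Y'\subset Y$ are forward invariant, then $H(Y,Y')$ is a graded $k[T]$-module with $T$ acting as $F_*$.
We put
\[
\con(Y,Y')\coloneqq H(Y,Y')\otimes_{k[T]}k[T,T^{-1}].
\]
Localization is exact, so $\con$ has exact sequences of triples and excision.
An inclusion $(Y,Y')\subset(Z,Z')$ induces an isomorphism whenever $F^n$ maps $(Z,Z')$ into $(Y,Y')$, since both compositions with $F^n$ induce $T^n$.

A \emph{trapping region} is an open set $U$ with $F(\cl U)\subset U$.
Its \emph{trace} is its intersection with the chain recurrent set.

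\begin{lemma}\label{lem:trap}
Let $U'\subset U$ be trapping regions of $F\colon X\to X$.
\begin{enumerate}[label=(\alph*)]
\item The space $\con(U,U')$ is finite-dimensional.
\item If $(V,V')\supset(U,U')$ is a pair of trapping regions with the same traces, the inclusion induces an isomorphism on $\con$.
\item The set $\inv(\cl U\setminus U')$ is the union of the full orbits whose two limit sets lie in $U\setminus U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $T$ on $H(U)$ factors through the homology of a compact subset of $U$, hence through that of a finite complex.
It therefore has finite rank, and (a) follows from the sequence of the pair.
In (b), the $\omega$-limit set of any point of $\cl V$ lies in the trace of $V$, hence in $U$.
By compactness $F^n(\cl V)\subset U$ for large $n$, and the same holds for $V'$.
In (c), limit sets contained in $\cl U$ lie in $F(\cl U)\subset U$.
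Conversely, an orbit whose $\alpha$-limit set lies in $U$ is contained in $U$, and an orbit that enters $U'$ has its $\omega$-limit set in $U'$.
\end{proof}

Two pairs with the same traces can be compared through their union, so $\con(U,U')$ depends only on the traces.
It is the homological Conley index of $\inv(\cl U\setminus U')$ in the Leray reduced form of~\cite{Mrozek}.
For the time-one map of a semiflow, $T$ acts as the identity and one recovers the classical index.

\subsection{Lipschitz functions}
We write $|A|$ for Lebesgue measure and $A^\eta$ for the closed $\eta$-neighborhood of $A\subset\Lambda$.
A number $\delta$ is a \emph{regular value} of $h\colon\Lambda\to\RR$ if $h^{-1}(\delta)$ is a finite subset of $(0,1)$ on which $h$ has a nonzero derivative.

\begin{lemma}\label{lem:lip}
Let $h,\tilde h\colon\Lambda\to\RR$ be $1$-Lipschitz.
Then $\int\#h^{-1}(\delta)\,d\delta\le1$, we have $|h(A)|\le|A|$ for measurable $A$, and almost every $\delta$ is a regular value of $h$.
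For almost every $\delta$, the derivatives of $h$ and $\tilde h$ agree wherever $h=\tilde h=\delta$.
\end{lemma}
\begin{proof}
The first sentence follows from the area formula and almost everywhere differentiability~\cite{EG}.
Points where $h=\tilde h$ and the derivatives exist and differ are isolated in $\{h=\tilde h\}$, so there are countably many.
\end{proof}

The solutions of $h=\delta$ are Borel functions of the regular value $\delta$.
Consequently, all barcodes below depend measurably on their thresholds.

\subsection{Bottleneck distance}
For us a barcode consists of finitely many bars, each with a degree and a closed interval in $\Lambda$, its \emph{span}.
The bottleneck distance $d_B$ is the least cost of a degree-preserving partial matching.
A matched pair costs the larger displacement of an endpoint, an unmatched bar costs half its length, and the cost of the matching is the maximum.
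Thus $d_B\le\frac12$.

\section{Morse Decompositions at a Finite Resolution}\label{sec:resolution}

\subsection{The barrier function}
Fix a family $f$ and let $R_\lambda$ be the chain recurrent set of $f_\lambda$.
Define
\begin{align*}
c_\lambda(x,y)&\coloneqq\min_{(\mu,z)\in\Lambda\times X}\max\{|\lambda-\mu|,\ d(x,z),\ d(y,f_\mu(z))\},\\
g_\lambda(x,y)&\coloneqq\inf\Big\{\max_{1\le i\le n}c_\lambda(y_{i-1},y_i)\ \Big|\ n\ge1,\ y_0=x,\ y_n=y\Big\}.
\end{align*}
Thus $c$ is the distance to the graph of $f$, and the \emph{barrier} $g_\lambda(x,y)$ is the error needed to travel from $x$ to $y$.
We write $g'$ for the barrier of another family $f'$.
Concatenating chains, and estimating each step separately, we get
\begin{align}
g_\lambda(x,z)&\le\max\{g_\lambda(x,y),g_\lambda(y,z)\},\label{eq:ultra}\\
|g_\lambda(x,y)-g'_{\lambda'}(x',y')|&\le\max\{|\lambda-\lambda'|,d(x,x'),d(y,y')\}+\|f-f'\|.\label{eq:lip}
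\end{align}
By uniform continuity of $f$, we have $g_\lambda(x,y)=0$ exactly when $f_\lambda$ has arbitrarily accurate pseudo-orbits from $x$ to $y$.
Hence $R_\lambda=\{x\mid g_\lambda(x,x)=0\}$, and $\{(\lambda,x)\mid x\in R_\lambda\}$ is compact.
In particular, for $\mu$ close to $\lambda$ every point of $R_\mu$ is close to a point of $R_\lambda$.

\begin{definition}[Components at resolution $\delta$]
Put $m_\lambda(x,y)\coloneqq\max\{g_\lambda(x,y),g_\lambda(y,x)\}$.
The \emph{$\delta$-components} of $f_\lambda$ are the classes of the equivalence relation $m_\lambda\le\delta$ on $R_\lambda$, ordered by $g_\lambda\le\delta$.
The \emph{strict $\delta$-components} are defined and ordered in the same way using strict inequalities.
The \emph{bifurcation set} at resolution $\delta$ is
\[
\Sigma_\delta\coloneqq\{\lambda\in\Lambda\mid m_\lambda(x,y)=\delta\text{ for some }x,y\in R_\lambda\}.
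\]
\end{definition}

So $\Sigma_\delta$ is the set of parameters at which the two kinds of components differ.

\subsection{The finiteness theorem}
A set is \emph{$\rho$-dense} if every point of $X$ is within distance $\rho$ of it.
Let $N(\rho)$ be the least cardinality of such a set.

\begin{theorem}[Finiteness of bifurcations]\label{thm:finite}
Let $f$ be any family.
\begin{enumerate}[label=(\alph*)]
\item For every $\rho>0$ we have $\int_\rho^\infty\#\Sigma_\delta\,d\delta\le N(\rho)-1$.
In particular, $\Sigma_\delta$ is finite for almost every $\delta$.
\item For almost every $\delta$, every $\nu\in\Lambda$ has the following property.
Let $\mu\ne\nu$ be sufficiently close to $\nu$, and let $x',y'\in R_\mu$ be sufficiently close to $x,y\in R_\nu$.
For $\mu$ on one side of $\nu$, the points $x',y'$ lie in the same $\delta$-component if and only if $m_\nu(x,y)\le\delta$.
For $\mu$ on the other side, they do so if and only if $m_\nu(x,y)<\delta$.
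\end{enumerate}
\end{theorem}

By (b), the $\delta$-components continue through every $\nu\notin\Sigma_\delta$.
As usual in continuation theory, a component with zero index may continue to the empty set.
At $\nu\in\Sigma_\delta$ there is a merge or a split, but never both.
This is exactly the structure that~\cite{DLS} takes as its input.

The proof replaces $X$ by a finite $\rho$-dense set $L$, whose elements we call \emph{landmarks}.
We say that $a\in L$ is a landmark \emph{of} $x$ if $d(a,x)\le\rho$.

\begin{lemma}\label{lem:landmark}
If $a$ and $b$ are landmarks of $x,y\in R_\lambda$, respectively, then $m_\lambda(a,x)\le\rho$ and
$\max\{\rho,g_\lambda(x,y)\}=\max\{\rho,g_\lambda(a,b)\}$.
\end{lemma}
\begin{proof}
The first claim follows from $g_\lambda(x,x)=0$ and~\eqref{eq:lip}.
The second then follows from~\eqref{eq:ultra}.
\end{proof}

Fix an enumeration $x_1,x_2,\dots$ of a countable dense subset of $X$.
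For a pair $e=(a,b)$ of distinct points put $g_e(\lambda)\coloneqq g_\lambda(a,b)$; this function is $1$-Lipschitz by~\eqref{eq:lip}.

\begin{definition}[Good resolution]
A number $\delta>0$ is \emph{good} for $f$ if it is a regular value of $g_e$ for every pair $e=(x_i,x_j)$, and any two of these functions that equal $\delta$ at the same parameter have the same derivative there.
\end{definition}

Almost every $\delta$ is good, by Lemma~\ref{lem:lip}.
Let $\delta$ be good and let $L$ be a finite initial segment of the enumeration.
By~\eqref{eq:ultra},
\begin{equation}\label{eq:Pdelta}
P_\lambda\coloneqq\{(a,b)\in L\times L\mid a=b\text{ or }g_\lambda(a,b)\le\delta\}
\end{equation}
is a preorder, that is, a reflexive and transitive relation.
It is locally constant away from the finitely many \emph{crossings}, where some $g_e$ equals $\delta$.
At a crossing $\nu$ all such functions cross $\delta$ in the same direction.
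Therefore, on one side of $\nu$ the preorder is $P_\nu$, and on the other side it is given by $g_\nu<\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For (a), take any $\rho$-dense set $L$ with $N=N(\rho)$ points.
Let $n_\lambda(s)$ be the number of classes of the equivalence relation ``$a=b$ or $m_\lambda(a,b)\le s$'' on $L$, and put
\[
h_j(\lambda)\coloneqq\min\{s\ge0\mid n_\lambda(s)\le j\},\qquad 1\le j\le N-1.
\]
By~\eqref{eq:lip} we have $n_\mu(s+|\lambda-\mu|)\le n_\lambda(s)$, so each $h_j$ is $1$-Lipschitz.
If $\delta>\rho$ and $\lambda\in\Sigma_\delta$, then Lemma~\ref{lem:landmark} provides landmarks $a\ne b$ with $m_\lambda(a,b)=\delta$.
Hence $n_\lambda(s)>n_\lambda(\delta)$ for all $s<\delta$, which means that $h_j(\lambda)=\delta$ for $j=n_\lambda(\delta)$.
Thus $\#\Sigma_\delta\le\sum_j\#h_j^{-1}(\delta)$, and Lemma~\ref{lem:lip} gives the bound.

For (b), let $\delta$ be good, let $\rho<\delta$, and take a $\rho/2$-dense initial segment $L$.
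Points at distance at most $\rho/2$ have a common landmark.
The claim now follows from Lemma~\ref{lem:landmark} and the description of $P_\mu$ for $\mu$ near $\nu$.
\end{proof}

\begin{remark}
For $\Lambda=[0,1]^n$ with the Euclidean metric, the same proof and the coarea formula give $\int_\rho^\infty\mathcal H^{n-1}(\Sigma_\delta)\,d\delta\le N(\rho)-1$, where $\mathcal H^{n-1}$ is Hausdorff measure.
\end{remark}

\subsection{Admissible preorders and their Conley indices}\label{subsec:admissible}
From now on $L$ is a finite $\rho$-dense initial segment of the enumeration.
For a preorder $P$ on $L$ we read $(a,b)\in P$ as ``$a$ is above $b$''.
The \emph{classes} of $P$ are the classes of mutually related landmarks, and they form a poset.
A set $D\subset L$ is a \emph{down set} if $a\in D$ and $(a,b)\in P$ imply $b\in D$.

\begin{definition}[Admissible preorder]
A preorder on $L$ is \emph{admissible} for $f$ at $\lambda$ if it contains every pair $(a,b)$ with $g_\lambda(a,b)<4\rho$.
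\end{definition}

The parameters at which a given preorder is admissible form a closed set.
If $P$ is admissible at $\lambda$, then by Lemma~\ref{lem:landmark} all landmarks of a point $x\in R_\lambda$ lie in one class $[x]$.
This class is locally constant on $R_\lambda$ and constant on chain components.
For a union $Q$ of classes, let $M_\lambda(Q)$ be the union of the full orbits of $f_\lambda$ whose two limit sets consist of points $x$ with $[x]\subset Q$.
An orbit from a class $p$ to a class $q$ forces $p$ to be above or equal to $q$, again by Lemma~\ref{lem:landmark}.
The next lemma isolates the sets $M_\lambda(p)$, so the nonempty ones form a Morse decomposition.

\begin{lemma}[Common trapping regions]\label{lem:chart}
For $D\subset L$ put
\[
U_\lambda(D)\coloneqq\{y\in X\mid g_\lambda(a,y)<3\rho\text{ for some }a\in D\}.
\]
Suppose that $|\lambda-\mu|+\|f-f'\|\le\rho$ and that $D$ is a down set of a preorder admissible for $f'$ at $\mu$.
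\begin{enumerate}[label=(\alph*)]
\item If $y\in\cl U_\lambda(D)$, then the closed $\rho$-ball around $f'_\mu(y)$ lies in $U_\lambda(D)$.
In particular, $U_\lambda(D)$ is a trapping region of $f'_\mu$.
\item A chain recurrent point $x$ of $f'_\mu$ lies in $U_\lambda(D)$ if and only if $[x]\subset D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $U_\lambda(D)$ is open by~\eqref{eq:lip}.
In (a), choose $y'\in U_\lambda(D)$ with $d(y,y')\le\rho$.
For $z$ in the ball, the point $(\mu,y,f_\mu(y))$ of the graph shows that $c_\lambda(y',z)\le2\rho$.
So $z\in U_\lambda(D)$ by~\eqref{eq:ultra}.

In (b), let $b$ be a landmark of $x$.
Lemma~\ref{lem:landmark} for $f'$ and~\eqref{eq:lip} give $m_\lambda(b,x)\le2\rho$.
Thus $b\in D$ implies $x\in U_\lambda(D)$.
Conversely, if $g_\lambda(a,x)<3\rho$ with $a\in D$, then $g_\lambda(a,b)<3\rho$.
Hence $g'_\mu(a,b)<4\rho$ and $b\in D$.
\end{proof}

Let $P$ be admissible at $\mu$ and let $D'\subset D$ be down sets.
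We define $\con_\mu(D,D')$ as $\con(U_\lambda(D),U_\lambda(D'))$, computed for $f_\mu$, with any $\lambda$ within $\rho$ of $\mu$.
By Lemmas~\ref{lem:trap} and~\ref{lem:chart}, this does not depend on $\lambda$, and
\begin{equation}\label{eq:morse}
\inv\big(\cl U_\lambda(D)\setminus U_\lambda(D')\big)=M_\mu(D\setminus D').
\end{equation}
We need four properties of these indices.

\smallskip\noindent\textbf{Excision.}
Let $E$ be a down set with $E\cap D\subset D'$.
Then $\con_\mu(D,D')\to\con_\mu(D\cup E,D'\cup E)$ is an isomorphism.
Indeed, $U_\lambda$ preserves unions, and $U_\lambda(D')\cup(U_\lambda(D)\cap U_\lambda(E))$ has the same trace as $U_\lambda(D')$, so excision for open sets applies.
Every pair with difference $Q$ arises in this way from the smallest such pair.
We may therefore write $\con_\mu(Q)$ for $Q=D\setminus D'$.
Passing to a larger preorder does not change this space, because its down sets are down sets of $P$.

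\smallskip\noindent\textbf{Exactness.}
Three nested down sets give a long exact sequence.
Call a class $p$ \emph{essential} if $\con_\mu(p)\ne0$.
By induction, adding inessential classes to either member of a pair induces an isomorphism.

\smallskip\noindent\textbf{Continuation.}
Let $P$ be admissible on an interval $J$.
For $\mu\in J$ within $\rho$ of $\lambda$, the maps $f_\mu$ are homotopic as self-maps of $(U_\lambda(D),U_\lambda(D'))$.
So the module $\con_\mu(D,D')$ is the same for all these $\mu$.
Any other pair that is trapping on a subinterval and has the same traces gives the same identification, as one sees by passing to the union.
We thus obtain \emph{continuation isomorphisms} along $J$, and they commute with the maps induced by inclusions.

\smallskip\noindent\textbf{Perturbation.}
Choose $\eps_0\le\rho/2$ such that $\eps_0$-close maps into $X$ are joined by a homotopy with tracks of diameter at most $\rho$.
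Suppose that $\|f-f'\|\le\eps_0$ and that $P$ is admissible on $J$ for both families.
For $|\lambda-\mu|\le\rho/2$, Lemma~\ref{lem:chart}(a) shows that $f_\mu$ and $f'_\mu$ are homotopic as self-maps of $(U_\lambda(D),U_\lambda(D'))$.
Hence $f$ and $f'$ have the same indices, inclusion maps and continuation isomorphisms.

\section{Transition Diagram and Conley-Morse Persistence Barcode}\label{sec:barcode}

\subsection{The transition diagram of a layout}

\begin{definition}[Layout]
A \emph{layout} for $f$ consists of points $0=\lambda_0<\dots<\lambda_{n+1}=1$ and preorders $P_0,\dots,P_n$ on $L$.
We require that $P_i$ is admissible on the \emph{stage} $J_i\coloneqq[\lambda_i,\lambda_{i+1}]$, and that of any two consecutive preorders one contains the other.
\end{definition}

Layouts play the role of the zigzag filtrations of block decompositions in~\cite{DLS}, and we follow that paper in building the diagram.
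Stage $i$ contributes a column with one vertex for each class $p$ of $P_i$.
The vertex carries $\con(p)$, identified along $J_i$ by continuation.

At $\lambda_i$, let $P\subset P^+$ be the two adjacent preorders and let $Q$ be a class of $P^+$.
Choose a linear extension $q_1<\dots<q_r$ of the order on the essential classes of $P$ contained in $Q$.
The \emph{standard choice} repeatedly takes, among the minimal remaining classes, the one containing the landmark of least index.
Let $D_0$ consist of the landmarks strictly below $Q$ in $P^+$.
Let $D_j$ be the smallest down set of $P$ containing $D_0,q_1,\dots,q_j$, and put $V_j\coloneqq\con(D_j,D_0)$.
Excision and exactness give $V_1\cong\con(q_1)$, $V_r\cong\con(Q)$, and sequences
\begin{equation}\label{eq:split}
V_{j-1}\longrightarrow V_j\longrightarrow\con(D_j,D_{j-1})\cong\con(q_j),\qquad 2\le j\le r,
\end{equation}
that are exact at $V_j$.
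These are the AR-splits of~\cite{DLS}, and together they form an AR-cascade.
We place them one after another in auxiliary columns between the two stages.
The vertex $V_j$ lies one column closer to $P^+$ than $V_{j-1}$ and $\con(q_j)$, and the other vertices are carried along by identity arrows.
The result is a graded quiver representation $\MM$, the \emph{Conley-Morse persistence module} of the layout.

\begin{proposition}[cf.\ {\cite[Section~7]{DLS}}]\label{prop:strings}
In each degree, $\MM$ is a direct sum of string modules, with a unique multiset of strings, and each string visits every column at most once.
The number of strings of degree $\ell$ through a class $p$ is $\dim\con_\ell(p)$.
No string begins at a merge and no string ends at a split.
\end{proposition}
\begin{proof}
On each side of a vertex there is at most one incoming and at most one outgoing arrow.
If both are present, they form~\eqref{eq:split} and their composition is zero.
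The quiver with these zero relations defines a string algebra.
By~\cite{BR}, every finite-dimensional representation of a string algebra is a direct sum of string and band modules, uniquely by the Krull-Schmidt theorem.
A string that turned back would use both arrows of~\eqref{eq:split}, which is forbidden.
So strings are monotone, there are no bands, and the count follows.
Finally, a string through $V_j$ using neither arrow of~\eqref{eq:split} would contradict exactness.
\end{proof}

In particular, no string lies entirely in auxiliary columns.
A string thus determines a \emph{bar}: a degree and a sequence $p_a,\dots,p_b$ of essential classes in consecutive stages, with consecutive classes nested.
Its span is $[\lambda_a,\lambda_{b+1}]$.
The bars form the barcode of the layout.

\begin{remark}
All arrows are $k[T]$-linear, so $\MM$ splits into primary components.
For maps one may therefore label each bar by an irreducible factor of the characteristic polynomial of the index map.
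All results below hold label by label.
\end{remark}

\subsection{The barcode at a given resolution}

\begin{theorem}[Existence of the barcode]\label{thm:barcode}
Let $\delta$ be good for $f$ and let $\rho\le\delta/5$.
Then the preorders~\eqref{eq:Pdelta} form a layout.
Its barcode depends only on $f$, on $\delta$, and on linear extensions of the order on the strict $\delta$-components with nonzero index inside each $\delta$-component, at the finitely many parameters in $\Sigma_\delta$.
All endpoints of bars lie in $\Sigma_\delta\cup\{0,1\}$, and the standard choice does not depend on $\rho$ or $L$.
\end{theorem}

We write $\cB_\delta(f)$ for the finite set of barcodes obtained from all choices, and $B_\delta(f)$ for the standard one.
If the strict components in question are linearly ordered, there is no choice to make.

\begin{proof}
Take the crossings as the points $\lambda_i$.
We have seen that adjacent preorders are nested, and they are admissible since $4\rho<\delta$.
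By Lemma~\ref{lem:trap}(b), a class that is not of the form $[x]$ is inessential.
So, by Lemma~\ref{lem:landmark}, the essential classes in the interior of a stage are the $\delta$-components with nonzero index.
At a crossing, the essential classes of the larger preorder are again such components, and those of the smaller one are the strict components with nonzero index.
The orders agree as well.
Hence the traces of the trapping regions in~\eqref{eq:split} are described without reference to $L$, and Lemma~\ref{lem:trap}(b) identifies the diagrams built from different landmarks.
At a crossing outside $\Sigma_\delta$ we have $r\le1$ for every $Q$, so only isomorphisms occur there.
Finally, the least index of a landmark in the strict class of $x$ is the least $i$ with $m_\lambda(x_i,x)<\delta$, which does not involve $L$.
\end{proof}

\subsection{Folding a transition diagram}
The following lemma is the algebraic core of our comparisons.
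In it we allow a stage to be a single point.

Let $\MM$ and $\MM'$ be modules as above, with stages $J_0,\dots,J_n$ and $J'_0,\dots,J'_{n'}$.
We say that $\MM'$ is an \emph{$\eta$-folding} of $\MM$ if there is a map $\sigma\colon\{0,\dots,n'\}\to\{0,\dots,n\}$ with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item We have $|\sigma(l+1)-\sigma(l)|\le1$ and $J'_l\subset(J_{\sigma(l)})^\eta$.
\item The module $\MM'$ is the pullback of $\MM$.
That is, its column $l$ is a copy of the column $\sigma(l)$, and its part between $l$ and $l+1$ is a copy of the part between $\sigma(l)$ and $\sigma(l+1)$.
The copy is mirrored if $\sigma$ decreases and consists of identities if $\sigma$ pauses.
\end{enumerate}

\begin{lemma}[Folding lemma]\label{lem:fold}
If $\MM'$ is an $\eta$-folding of $\MM$, their barcodes are at bottleneck distance at most $2\eta$.
\end{lemma}
\begin{proof}
Pullback commutes with direct sums, so consider one string of $\MM$, occupying the stages $a,\dots,b$ and with span $[s,t]$.
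Its pullback is a direct sum of strings, one for each maximal run of consecutive indices $l$ with $a\le\sigma(l)\le b$.
By (F1), their spans lie in $[s-\eta,t+\eta]$, and every stage $J'_l$ that meets $(s+\eta,t-\eta)$ belongs to such a run.
If $t-s>2\eta$, one span therefore contains $[s+\eta,t-\eta]$.
We match it with $[s,t]$; the other spans have length at most $2\eta$.
If $t-s\le2\eta$, all spans involved have length at most $4\eta$, and we leave them unmatched.
\end{proof}

The typical case is a layout that alternates between preorders $P\subset P^+$ on a short interval where both are admissible.
Continuation over that interval commutes with~\eqref{eq:split}.
So, with standard choices, all these transitions are copies of a single one.

\subsection{Elementary bifurcations}
We check that $B_\delta(f)$ recovers the barcodes drawn in~\cite[Section~2]{DLS}.
Suppose that every $f_\lambda$ has finitely many chain components.
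For $\mu$ near $\lambda$, each component of $f_\mu$ lies close to exactly one component of $f_\lambda$, and we call it a \emph{child} of that component.
The family is \emph{basic} if there is a finite set of \emph{exceptional} parameters in $(0,1)$ such that:
\begin{itemize}
\item near a nonexceptional parameter, every component has exactly one child;
\item on each side of an exceptional parameter, every component has at most one child, except possibly for one component, whose two children are joined by an orbit.
\end{itemize}
Saddle-node and Hopf bifurcations are of this kind, as is a saddle-node on a periodic orbit.
A basic family has a transition diagram without any resolution.
Its stages are the exceptional parameters and the intervals between them, and each pair of children gives one AR-split.
Let $B_0(f)$ be its barcode.
For a generic family of gradient flows, the bars of $B_0(f)$ are the branches of nondegenerate equilibria.

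\begin{proposition}\label{prop:limit}
If $f$ is basic, then $\max_{B\in\cB_\delta(f)}d_B(B,B_0(f))\to0$ as $\delta\to0$ through good values.
\end{proposition}
\begin{proof}
Take $\eta$ so small that the description of children holds within $\eta$ of each exceptional parameter $\nu$, and that $m_\lambda$ is bounded away from zero there between children of different components.
At distance at least $\eta$ from the exceptional parameters, $m_\lambda$ is bounded away from zero between distinct components, by compactness.
Let $\delta$ be smaller than these bounds.

Away from the exceptional parameters, the $\delta$-components are then the chain components.
Within $\eta$ of $\nu$, the only possible difference is that the two children are merged, and they are merged for $\lambda$ close enough to $\nu$.
When they are separate, the connecting orbit fixes their order.
Its direction is constant on each side of $\nu$, since the two directions are given by disjoint closed conditions.
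Insert a one-point stage at $\nu$.
Send it, and the stages where the children are merged, to the stage $\{\nu\}$.
Send every other stage to the interval containing it.
Since continuation is computed by common trapping regions, this is an $\eta$-folding of the diagram of $B_0(f)$, and Lemma~\ref{lem:fold} applies.
\end{proof}

\section{Bars and Continua of Orbits}\label{sec:continua}

The barcode was defined using pseudo-orbits, but it detects true orbits.
Let $F(\lambda,x)\coloneqq(\lambda,f_\lambda(x))$.
The \emph{carrier} of a bar $p_a,\dots,p_b$ is
\[
S\coloneqq\bigcup_{i=a}^b\{(\lambda,x)\mid\lambda\in J_i,\ x\in M_\lambda(p_i)\}.
\]
It is compact by~\eqref{eq:morse}, and it is a union of full orbits of $F$.

\begin{theorem}[Continuation along a bar]\label{thm:continuum}
Consider a bar of any layout, with span $[s,t]$ and carrier $S$.
Then $S$ is not a disjoint union of compact forward invariant sets $S^-$ and $S^+$ such that $S^+$ misses $\{s\}\times X$ and $S^-$ misses $\{t\}\times X$.
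If $f$ is the time-one map of a family of semiflows, then $S$ contains a continuum meeting both $\{s\}\times X$ and $\{t\}\times X$.
\end{theorem}

\begin{proof}
Restrict $\MM$ to the path of the string.
This gives a zigzag module that has the full interval module as a direct summand.
All its arrows and identifications are induced by inclusions between pairs
\[
(Y,Y')=(J\times\cl U,\ J\times U'),
\]
where $J$ is a point or a closed interval on which $U'\subset U$ are trapping regions, and $\inv(Y\setminus Y')\subset S$.
Indeed, continuation is induced by the inclusions of the end fibers of such a pair.
At a transition, all pairs have the form $(D,D')$ with $D\setminus D'$ inside the class $Q$ visited by the bar, so~\eqref{eq:morse} applies.
Taking the closure of $U$ does not change $\con$.
We arrange that the first pair lies over $s$ and the last over $t$.

Suppose that $S=S^-\sqcup S^+$ as in the statement.
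Choose disjoint open sets $O^\pm\supset S^\pm$ and put $W^\pm\coloneqq O^\pm\cap F^{-1}(O^\pm)$; these are still neighborhoods of $S^\pm$.
For each of the finitely many pairs define
\[
Z\coloneqq F^n(Y),\qquad Z'\coloneqq Z\cap F^{-n}(Y'),\qquad A\coloneqq Z\setminus Z'.
\]
The map $F^n$ sends $(Y,Y')$ into $(Z,Z')$ and $(Z,Z')$ into $(Y,Y')$.
So it induces an isomorphism $\con(Y,Y')\cong\con(Z,Z')$, natural with respect to inclusions.
As $n$ grows, the compact sets $A$ decrease to $\inv(Y\setminus Y')$.
Fix $n$ so large that $A\subset W^-\cup W^+$ for all pairs, that $A\subset W^-$ for the first pair, and that $A\subset W^+$ for the last.

Put $A^\pm\coloneqq A\cap W^\pm$.
The sets $Z\setminus A^-=Z'\cup A^+$ and $Z\setminus A^+=Z'\cup A^-$ are open in $Z$ and cover it.
They are forward invariant, because $F(A^\pm)\subset O^\pm$.
The Mayer-Vietoris sequence gives
\[
\con(Z,Z')\cong\con(Z,Z\setminus A^-)\oplus\con(Z,Z\setminus A^+).
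\]
An inclusion of pairs maps $Z'\cup A^\pm$ into the corresponding set of the larger pair, so this splitting is natural.
Thus the zigzag module is a sum of two submodules, one vanishing at the last vertex and the other at the first.
By the Krull-Schmidt theorem it has no full interval summand, a contradiction.

Now let $f_\lambda=\varphi^1_\lambda$ for semiflows $\varphi_\lambda$.
Each $\varphi^\tau_\lambda$ commutes with $f_\lambda$, so it preserves $R_\lambda$ and maps full orbits and their limit sets to full orbits and their limit sets.
It also preserves the class $[x]$, which is locally constant on $R_\lambda$.
Hence $S$ is forward invariant under the semiflow, and so is every subset that is open and closed in $S$.
If no continuum in $S$ met both end fibers, Whyburn's separation lemma~\cite{Whyburn} would split $S$ into two such subsets, one containing each end fiber.
This contradicts the first part.
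\end{proof}

\section{Stability}\label{sec:stability}

\subsection{Uniform stability with random thresholds}
Fix $\delta>0$, put $\rho\coloneqq\delta/5$, and fix the landmarks $L$.
An \emph{edge} is an ordered pair of distinct landmarks; let $K$ be the number of edges.
Draw independent thresholds $\theta_e$, uniformly distributed in $[\delta,2\delta]$, one for each edge.

Let $h=(h_e)$ be $1$-Lipschitz functions with $|h_e-g_e|\le\rho$.
Say that $e$ is \emph{on} at $\lambda$ if $h_e(\lambda)\le\theta_e$, and consider the preorder generated by the edges that are on.
It is admissible, since $g_e<4\rho$ implies $h_e<\delta$.
By Lemma~\ref{lem:lip} and independence, almost surely each edge switches finitely often and no two edges switch at the same parameter.
So we obtain a layout.
Denote its standard barcode by $B_\theta(f,h)$, and put $B_\theta(f)\coloneqq B_\theta(f,g)$.
By~\eqref{eq:ultra}, the preorders used for $B_\theta(f)$ lie between the preorders~\eqref{eq:Pdelta} at the resolutions $\delta$ and $2\delta$.

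\begin{theorem}[Uniform stability]\label{thm:uniform}
There is a constant $C$, depending only on $X$, $\delta$ and $L$, with the following property.
For all families $f,f'$ with $\|f-f'\|\le\eps$ and all $t>0$,
\[
\mathbb P\big[d_B(B_\theta(f),B_\theta(f'))>t\big]\le\frac{C\eps}{t},
\qquad
\mathbb E\,d_B(B_\theta(f),B_\theta(f'))\le C\eps\log\Big(2+\frac1\eps\Big).
\]
The same bounds hold with $B_\theta(f,h)$ in place of $B_\theta(f')$ whenever $|h_e-g_e|\le\eps\le\rho$ for all $e$.
\end{theorem}

The last statement covers finite data.
Suppose that we know a finite set within Hausdorff distance $\eps$ of the graph of $f$.
In the definition of $g$, measure distances to this set and restrict chains to a finite $\eps$-dense set containing $L$.
This gives piecewise linear $1$-Lipschitz functions $h_e$ within $2\eps$ of $g_e$, which are found by a bottleneck path computation.

The proof changes one edge at a time.

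\begin{lemma}\label{lem:oneedge}
Let $h$ and $\tilde h$ be two systems as above that differ only at an edge $e$, where $h_e=g_e$ and $|\tilde h_e-g_e|\le\eps\le\rho$.
For $0<\eta\le\rho$,
\[
\mathbb P\big[d_B(B_\theta(f,h),B_\theta(f,\tilde h))>4\eta\big]\le\frac{8\eps}{\delta}\Big(\Big\lceil\frac1\eta\Big\rceil+\frac K\delta\Big).
\]
\end{lemma}
\begin{proof}
Condition on the thresholds of the other edges.
Cut $\Lambda$ into $\lceil1/\eta\rceil$ equal intervals, and cut it further at the parameters where another edge switches.
This gives $n$ cells, each of length at most $\eta$.
By Lemma~\ref{lem:lip}, each edge switches at most $1/\delta$ times on average, so $\mathbb E\,n\le\lceil1/\eta\rceil+K/\delta$.

Consider the values of $g_e$ at the endpoints of the cells, together with its maximum and minimum on each cell.
There are at most $4n$ such numbers, and they do not depend on $\theta_e$.
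Call $\theta_e$ \emph{safe} if it is more than $\eps$ away from all of them.
The conditional probability that $\theta_e$ is unsafe is at most $8n\eps/\delta$.
It remains to bound the distance by $4\eta$ when $\theta_e$ is safe.

In that case $e$ has the same state for $h$ and $\tilde h$ at the endpoints of every cell, and it switches inside a cell for $h$ if and only if it does so for $\tilde h$.
Consider a cell where it switches.
Let $P\subset P^+$ be the preorders inside this cell with $e$ off and on.
Throughout the cell we have $g_e\ge\theta_e-\eta\ge4\rho$, so both preorders are admissible on all of it.

Define a third layout in which $e$ switches once in such a cell if its states at the two endpoints differ, and twice otherwise.
In the other cells keep the common state.
Each of the two given layouts is an $\eta$-folding of the third.
Indeed, number the states in a cell $0,1,\dots,r$.
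If $r$ is odd, send them to $0,1,0,1,\dots,0,1$.
If $r$ is even, send them to $0,1,0,1,\dots,0,1,2$.
Property (F1) holds because cells have length at most $\eta$, and (F2) holds by the observation after Lemma~\ref{lem:fold}.
Applying that lemma twice finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We begin with $B_\theta(f,h)$.
Replace the functions $g_e$ by $h_e$ one at a time.
By Lemma~\ref{lem:oneedge} and the triangle inequality,
\[
\mathbb P\big[d_B(B_\theta(f),B_\theta(f,h))>4K\eta\big]\le\frac{8K\eps}{\delta}\Big(\Big\lceil\frac1\eta\Big\rceil+\frac K\delta\Big).
\]
Since $d_B\le\frac12$, we may assume that $t\le\frac12$.
Taking $\eta=\min\{t/4K,\rho\}$ gives the bound $C\eps/t$.
Integrating $\min\{1,C\eps/t\}$ over $0<t\le\frac12$ bounds the expectation, after enlarging $C$.

Now let $f'$ be a family with $\|f-f'\|\le\eps\le\eps_0$, and put $h_e\coloneqq g'_e$.
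By~\eqref{eq:lip} we have $|h_e-g_e|\le\eps$.
The layout defined by $h$ is admissible for both families, so the perturbation property of Section~\ref{subsec:admissible} gives $B_\theta(f')=B_\theta(f,h)$.
For $\eps>\eps_0$ both bounds are trivial once $C$ is large.
\end{proof}

\subsection{Generic stability without randomization}
Let $\mathcal F$ be a metrizable Baire space of families whose topology is at least as fine as the uniform one.
Examples are the $C^r$ families of vector fields or of diffeomorphisms on a closed manifold, $1\le r\le\infty$, with or without a prescribed symmetry.

\begin{theorem}[Generic stability]\label{thm:generic}
There is a residual set of $f\in\mathcal F$ such that, whenever $f^n\to f$ in $\mathcal F$,
\[
\int_0^{\diam X}d_B\big(B_\delta(f^n),B_\delta(f)\big)\,d\delta\longrightarrow0.
\]
\end{theorem}

Here many edges cross the level $\delta$ together, and the issue is whether they keep doing so after a perturbation.
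For edges $e,e'$ between points of the enumeration, consider the closed set $C_{ee'}(f)\coloneqq\{\lambda\mid g_e(\lambda)=g_{e'}(\lambda)\}$.

\begin{lemma}\label{lem:ties}
There is a residual set of $f\in\mathcal F$ such that $|C_{ee'}(f)\setminus C_{ee'}(f^n)|\to0$ for all $e,e'$ whenever $f^n\to f$.
\end{lemma}
\begin{proof}
By~\eqref{eq:lip}, both $C_{ee'}(f)$ and $C_{ee'}(f^n)$ lie in $\{|g_e-g_{e'}|\le2\|f-f^n\|\}$.
The measure of this set tends to $|C_{ee'}(f)|$.
Thus $f\mapsto|C_{ee'}(f)|$ is upper semicontinuous, and the conclusion for $e,e'$ holds at its points of continuity.
These points form a residual set, and there are countably many pairs $e,e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $f$ be as in Lemma~\ref{lem:ties}, and write $g^n$ for the barrier of $f^n$.
Fix $\delta_0>0$, put $\rho\coloneqq\delta_0/5$, and fix $L$.
By Theorem~\ref{thm:barcode}, these landmarks compute $B_\delta$ for all good $\delta\ge\delta_0$.

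Fix $0<\eta\le\rho$.
Let $G_\eta$ be the set of good $\delta\in[\delta_0,\diam X]$ whose crossings for $f$ are more than $2\eta$ apart and more than $\eta$ away from $0$ and $1$.
As $\eta\to0$, these sets exhaust almost all of $[\delta_0,\diam X]$.
Put
\[
Z_n\coloneqq\bigcup_{e,e'}g^n_e\big(C_{ee'}(f)^\eta\setminus C_{ee'}(f^n)\big),
\]
where $e,e'$ are edges of $L$.
By Lemmas~\ref{lem:lip} and~\ref{lem:ties},
\[
\limsup_n|Z_n|\le\omega(\eta)\coloneqq\sum_{e,e'}\big|C_{ee'}(f)^\eta\setminus C_{ee'}(f)\big|,
\]
and $\omega(\eta)\to0$ as $\eta\to0$ because the sets $C_{ee'}(f)$ are closed.

Let $\delta\in G_\eta$ be good for every $f^n$.
For all large $n$ we have $\|f-f^n\|\le\eps_0$, and each $g^n_e-\delta$ has the sign of $g_e-\delta$ except within distance less than $\eta$ of the points where $g_e=\delta$.
Take such an $n$ and suppose that $\delta\notin Z_n$.
Let $\nu$ be a crossing for $f$, let $P\subset P^+$ be the adjacent preorders, and let $E\coloneqq P^+\setminus P$ be the set of edges that cross at $\nu$.

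The window $[\nu-\eta,\nu+\eta]$ lies in $C_{ee'}(f)^\eta$ for all $e,e'\in E$.
Since $\delta\notin Z_n$, whenever one function $g^n_e$ with $e\in E$ equals $\delta$ in the window, all of them do.
Each changes sign there, and their signs agree at the left end of the window.
So the layout of $f^n$ alternates between $P$ and $P^+$ in the window.
Both preorders are admissible for $f$ on the window, because $g_e(\nu)\ge5\rho$ for $e\notin P$.
By the perturbation property, the module of $f^n$ is an $\eta$-folding of the module of $f$.
Lemma~\ref{lem:fold} gives $d_B(B_\delta(f^n),B_\delta(f))\le2\eta$.

Using $d_B\le\frac12$ and dominated convergence, we bound the upper limit of the integral by
\[
2\eta\diam X+\delta_0+\big|[\delta_0,\diam X]\setminus G_\eta\big|+\omega(\eta).
\]
Let $\eta\to0$ and then $\delta_0\to0$.
\end{proof}

\subsection{Randomization or genericity is necessary}\label{subsec:sharp}

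\begin{proposition}\label{prop:sharp}
Let $f$ be the family~\eqref{eq:pitchfork} with $u=v=w$, and let $f^{1}$ and $f^{2}$ be its two perturbations from Example~\ref{ex:pitchfork}.
There is $\delta_1>0$ such that for all small $\eps>0$ and almost every $\delta<\delta_1$, the sets $\cB_\delta(f^1)$ and $\cB_\delta(f^2)$ are singletons at distance greater than $\frac14$.
Consequently, no rule selecting an element of $\cB_\delta$ is continuous in measure at $f$.
\end{proposition}
\begin{proof}
The chain recurrent points are the equilibria: $0$, and also $-\sqrt{u}$ and $\sqrt v$ when $u>0$ and $v>0$, respectively.
There are orbits from $0$ to the other two.
We determine when $a\coloneqq-\sqrt{u(\lambda)}$ lies in the $\delta$-component of $0$.

Let $\psi_s$ be the time-one map of $\dot x=sx-x^3$ on $[-1,0]$.
It increases with $x$ and decreases with $s$.
For small $\delta$, let $s(\delta)>0$ be the solution of $\max_z(z-\psi_s(z))=2\delta$; it tends to $0$ with $\delta$.
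Put $s\coloneqq\min\{u(\mu)\mid|\mu-\lambda|\le\delta\}$.
From $x<-\delta$, the rightmost point reachable in one step of cost at most $\delta$ is $\psi_s(x+\delta)+\delta$.
If $s<s(\delta)$, these steps advance by a definite amount until they reach $[-\delta,\delta]$, and one more step reaches $0$.
If $s>s(\delta)$, choose $z$ with $\psi_s(z)+2\delta<z$.
Then $[-1,z-\delta]$ contains $a$, since $a\le-\sqrt s<\psi_s(z)$, and it cannot be left even with errors slightly larger than $\delta$.
In that case $a$ is a $\delta$-component by itself.

For $u=w$, the left attractor is therefore separate on the interval with center $\frac12$ and radius $r\coloneqq\frac14-\delta-s(\delta)$.
The same holds for the right attractor.
For $f^1$ the left interval has radius $r+\eps$, and for $f^2$ it is shifted to the left by $\eps$.
In both cases the first attractor to separate inherits the generator of $H_0(X)$, and the second is born together with the repeller $0$.
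Likewise, the first to rejoin cancels with the repeller.
No choices occur.
The spans in degree $0$ are
\[
[0,1],\ [\tfrac12-r,\tfrac12+r]\quad\text{for }f^1,\qquad
[0,\tfrac12+r-\eps],\ [\tfrac12-r,1]\quad\text{for }f^2.
\]
The bar $[0,1]$ costs at least $\frac12-r>\frac14$ in any matching.
Both perturbations converge to $f$ as $\eps\to0$, which gives the last claim.
\end{proof}

\begin{remark}
For $f$ itself, ordering the two attractors in the same way at the split and at the merge gives the barcode of the first type, and opposite orders give the second.
The same computation applies to the combinatorial pitchfork of~\cite[Section~9]{DLS} followed by its reverse.
So the barcode does depend on the choice of AR-cascades, which settles a question raised there.
\end{remark}

\section{Discussion}\label{sec:discussion}

At almost every resolution, an arbitrary continuous family has the finite structure that~\cite{DLS} assumes in the combinatorial setting.
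The price is that $B_\delta(f)$ depends on $\delta$, on the metric and, for flows, on the unit of time.
It is not an invariant of topological conjugacy.
Example~\ref{ex:cantor} shows that no finite barcode can record all bifurcations at once.
We close with three questions that our results leave open.

\begin{itemize}
\item\textbf{The limit of fine resolution.}
Proposition~\ref{prop:limit} treats basic families only.
For which wilder families do the long bars of $B_\delta(f)$ converge as $\delta\to0$?
\item\textbf{The optimal modulus.}
We do not know whether the logarithm in Theorem~\ref{thm:uniform} can be removed.
We have also made no attempt to optimize the dependence of $C$ on the number of landmarks.
\item\textbf{Several parameters.}
For almost every $\delta$, the bifurcation set of an $n$-parameter family has finite $(n-1)$-dimensional measure.
It would be interesting to organize the barcodes of all paths in parameter space into one stable object.
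\end{itemize}

\begin{thebibliography}{99}
\bibitem{Akin} E.~Akin, \emph{The General Topology of Dynamical Systems}, Amer. Math. Soc., 1993.
\bibitem{Arai} Z.~Arai, W.~Kalies, H.~Kokubu, K.~Mischaikow, H.~Oka, and P.~Pilarczyk, \emph{A database schema for the analysis of global dynamics of multiparameter systems}, SIAM J. Appl. Dyn. Syst. \textbf{8} (2009), 757--789.
\bibitem{BBW} P.~Bendich, P.~Bubenik, and A.~Wagner, \emph{Stabilizing the unstable output of persistent homology computations}, J. Appl. Comput. Topol. \textbf{4} (2020).
\bibitem{BR} M.~C.~R. Butler and C.~M. Ringel, \emph{Auslander-Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.
\bibitem{CM} G.~Carlsson and F.~M\'emoli, \emph{Characterization, stability and convergence of hierarchical clustering methods}, J. Mach. Learn. Res. \textbf{11} (2010).
\bibitem{CEH} D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. \textbf{37} (2007), 103--120.
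\bibitem{Conley} C.~Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.
\bibitem{DHL} T.~K. Dey, A.~Haas, and M.~Lipi\'nski, \emph{Computing Conley-Morse persistence barcode efficiently by updating matrix decompositions}, arXiv:2608.06507.
\bibitem{DLS} T.~K. Dey, M.~Lipi\'nski, and M.~Soriano-Trigueros, \emph{Conley-Morse persistence barcode: a homological signature of combinatorial bifurcations}, arXiv:2504.17105.
\bibitem{DKV} A.~K. Dowling, W.~D. Kalies, and R.~C.~A.~M. Vandervorst, \emph{Continuation sheaves in dynamics: sheaf cohomology and bifurcation}, J. Differential Equations \textbf{367} (2023), 124--198.
\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{Franzosa} R.~D. Franzosa, \emph{The continuation theory for Morse decompositions and connection matrices}, Trans. Amer. Math. Soc. \textbf{310} (1988), 781--803.
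\bibitem{Gayer} T.~Gayer, \emph{Control sets and their boundaries under parameter variation}, J. Differential Equations \textbf{201} (2004), 177--200.
\bibitem{HY} A.~J. Homburg and T.~Young, \emph{Bifurcations of random differential equations with bounded noise on surfaces}, Topol. Methods Nonlinear Anal. \textbf{35} (2010).
\bibitem{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State Univ. Press, 1965.
\bibitem{Hurley} M.~Hurley, \emph{Bifurcation and chain recurrence}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 231--240.
\bibitem{KMV} W.~D. Kalies, K.~Mischaikow, and R.~C.~A.~M. Vandervorst, \emph{An algorithmic approach to chain recurrence}, Found. Comput. Math. \textbf{5} (2005).
\bibitem{LRR} J.~S.~W. Lamb, M.~Rasmussen, and C.~S. Rodrigues, \emph{Topological bifurcations of minimal invariant sets for set-valued dynamical systems}, Proc. Amer. Math. Soc. \textbf{143} (2015).
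\bibitem{LiWang} D.~Li and Z.-Q. Wang, \emph{Local and global dynamic bifurcations of nonlinear evolution equations}, arXiv:1612.08128.
\bibitem{MeyerMcGehee} K.~J. Meyer and R.~P. McGehee, \emph{Intensity: a metric approach to quantifying attractor robustness in ODEs}, SIAM J. Appl. Dyn. Syst. \textbf{21} (2022).
\bibitem{MP} K.~Mischaikow and A.~Parikh, \emph{Realizing saddle-node bifurcations from finite data}, arXiv:2605.02068.
\bibitem{Mrozek} M.~Mrozek, \emph{Leray functor and cohomological Conley index for discrete dynamical systems}, Trans. Amer. Math. Soc. \textbf{318} (1990), 149--178.
\bibitem{PalisTakens} J.~Palis and F.~Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge Univ. Press, 1993.
\bibitem{Ward} J.~R. Ward, \emph{A global continuation theorem and bifurcation from infinity for infinite-dimensional dynamical systems}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126} (1996).
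\bibitem{Whyburn} G.~T. Whyburn, \emph{Topological Analysis}, Princeton Univ. Press, 1958.
\bibitem{Yokoyama} T.~Yokoyama, \emph{Coarse chain recurrence and Morse graphs with finite errors}, arXiv:2504.01325.
\bibitem{ZH} H.~Zmarrou and A.~J. Homburg, \emph{Bifurcations of stationary measures of random diffeomorphisms}, Ergodic Theory Dynam. Systems \textbf{27} (2007).
\end{thebibliography}

\appendix
\section{Notation and Symbols}

\begin{center}
\begin{tabular}{lll}
\toprule
Notation & Description & Section\\
\midrule
$\con$ & homological Conley index & \ref{sec:prelim}\\
$A^\eta$, $|A|$ & closed $\eta$-neighborhood, Lebesgue measure & \ref{sec:prelim}\\
$R_\lambda$ & chain recurrent set of $f_\lambda$ & \ref{sec:resolution}\\
$g_\lambda$, $m_\lambda$ & barrier and its symmetrization & \ref{sec:resolution}\\
$\Sigma_\delta$ & bifurcation set at resolution $\delta$ & \ref{sec:resolution}\\
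$L$, $\rho$ & landmarks and their density & \ref{sec:resolution}\\
$M_\lambda(Q)$, $U_\lambda(D)$ & Morse set, trapping region & \ref{sec:resolution}\\
$\cB_\delta(f)$, $B_\delta(f)$ & all barcodes, standard barcode & \ref{sec:barcode}\\
$B_\theta(f)$ & barcode with random thresholds & \ref{sec:stability}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
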